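\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\begin{document}
\title{Sharp unitarity conditions for quasi-eikonal and quasi-U-matrix models beyond the Black Disk Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasi-eikonal and quasi-U-matrix unitarizations of a Regge pole with $\alpha(0)>1$ are studied analytically for a wide class of trajectories and residues with the nearest singularity at $t=t_0$. We find the high-energy phase of the input amplitude uniformly in the impact parameter $b$. It gives conditions for unitarity at all $b$ which are necessary and sufficient up to borderline equalities: $\alpha(t_0)<2$ and, in the quasi-eikonal model, $\lambda>\Lambda$, where $\Lambda$ is an explicit function of the trajectory. The height of the bump in ${\rm Im}H(s,b)$, previously found numerically, is obtained in closed form. We determine the optimal bound on the coefficient of $\ln^2s$ in the total cross section for each scheme. The U-matrix approaches the \L ukaszuk--Martin value, while the quasi-eikonal stays below $4/5$ of it. With a square-root trajectory we obtain models beyond the Black Disk Limit which are unitary at all $s\geq s_0$ and all $b$.
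\end{abstract}

An impact-parameter analysis \cite{AKMT} of the TOTEM $pp$ data at $\sqrt s=7$ TeV indicated that the elastic amplitude at $b=0$ lies above the Black Disk Limit (BDL), ${\rm Im}H=1/2$. This raised the question of which unitarization schemes can describe such a regime. Our normalization is
\begin{equation}
H(s,b)=\frac{1}{8\pi s}\int\limits_0^\infty dq\,qJ_0(qb)A(s,-q^2),\qquad
\sigma_t=8\pi\int\limits_0^\infty db\,b\,{\rm Im}H(s,b),
\end{equation}
and by unitarity we always mean the inequality
\begin{equation}\label{eq:unit}
G_{inel}(s,b)={\rm Im}H(s,b)-|H(s,b)|^2\geq0 .
\end{equation}

A scheme expresses $H$ through the transform $h(s,b)$ of an input amplitude $a(s,t)$. We put $z=-2ih$ and $H=\frac i2F(z)$, so that $4G_{inel}=1-|1-F|^2$. The quasi-eikonal (QE) model \cite{TerM}, the quasi-$U$-matrix (QU) model \cite{TT,GMP} and the family with $\gamma\geq1$ that joins them \cite{CPS} are
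\begin{equation}\label{eq:schemes}
F_E=\frac{1-e^{-\lambda z}}{\lambda},\qquad F_U=\frac{z}{1+\lambda z},\qquad
F_\gamma=\frac{1-(1+\lambda z/\gamma)^{-\gamma}}{\lambda}.
\end{equation}
The pure eikonal is $F_E$ at $\lambda=1$, and the pure $U$-matrix is $F_U$ at $\lambda=1/2$. In the centre of the expanding disk \cite{CW} one has ${\rm Im}H\to1/(2\lambda)$. Hence the limit exceeds the BDL if $\lambda<1$, and unitarity requires $\lambda\geq1/2$ \cite{GMP,DGMP}.

This bound ignores the edge and the tail of the disk. Cudell, Predazzi and Selyugin \cite{CPS} wrote (\ref{eq:unit}) for $F_E$ as a pointwise condition on $h$ and compared it graphically with one input of constant phase. Martynov \cite{M} studied numerically a Regge pole with its $b$-dependent phase. He found violations of (\ref{eq:unit}) in both models, and in the QE model a bump of ${\rm Im}H$ whose height does not depend on energy. He argued that the bump becomes harmless when $\lambda$ exceeds some value depending on the intercept. He left open how to modify the input so as to remove the violations at lower energies and the oscillations of ${\rm Im}h$, and suggested a nonlinear trajectory as one possibility. The difficulty is recalled in \cite{BFLP}, where it is attributed to linear trajectories. The eikonal and the $U$-matrix continue to be fitted to data \cite{MLP,Luna}, but we know of no criterion that tells whether a given pole in a given scheme is unitary at all $b$.

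In the present paper we prove such a criterion and derive its consequences. The input is a crossing-even pole,
\[
a(s,t)=2is\,g(t)(-is/s_0)^{\Delta(t)},\qquad \Delta(t)=\alpha(t)-1 .
\]
With $\xi=\ln(s/s_0)$ it gives $z(s,b)=Z(\xi-i\pi/2,b)$, where
\begin{equation}\label{eq:Z}
Z(L,b)=\frac1{2\pi}\int\limits_0^\infty dq\,qJ_0(qb)\,g(-q^2)\,e^{L\Delta(-q^2)} .
\end{equation}
The trajectory and the residue are taken in the form
\begin{equation}\label{eq:class}
\Delta(t)=\varepsilon+\alpha't+\int\limits_0^\infty du\,\nu(u)(e^{ut}-1),\quad
g(t)=e^{\beta t}\Big[g_0+\int\limits_0^\infty du\,\mu(u)e^{ut}\Big]
\end{equation}
with the following properties. Here and below $C$ and $c$ denote positive constants.
\begin{itemize}
\item We have $0<\varepsilon<1$ and $\alpha'>0$. The quantities $\beta,g_0,\mu,\nu$ are nonnegative, and $g\not\equiv0$.
\item The nearest singularity is at $t_0=m^2>0$ and is of power type. Precisely, put $\tilde\mu=e^{t_0u}\mu$ and $\tilde\nu=e^{t_0u}\nu$. For some real $p$, both functions are at most $C(1+u)^p$, and at least one of them exceeds $cu^p$ at large $u$.
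\item For some $d>0$ we have $\tilde\nu\leq C(1+u)^{-1-d}$, so $\alpha(t_0)$ is finite.
\end{itemize}
This class contains a linear trajectory with a form factor $e^{\beta t}(1-t/t_0)^{-n}$, $n\geq1$. It also contains an exponential residue with a trajectory that has a two-pion cut \cite{AG}, if ${\rm Im}\,\alpha$ is nonnegative, integrable and behaves as $(t-t_0)^d$ at threshold. In that case $\pi\nu(u)=\int dt\,e^{-ut}\,{\rm Im}\,\alpha(t)$.

The function $\Delta(t)$ is increasing and convex on $[0,t_0]$. Define
\begin{equation}\label{eq:Psi}
\Psi(x)=\min_{0\leq\kappa\leq m}\left[\Delta(\kappa^2)-\kappa x\right],\qquad
v=\min_{0<\kappa\leq m}\frac{\Delta(\kappa^2)}{\kappa}.
\end{equation}
Then $\Psi(x)>0$ for $x<v$ and $\Psi(x)<0$ for $x>v$. By strict convexity the first minimum is attained at a unique point $\kappa(x)$. This point is continuous and nondecreasing in $x$, with $\kappa(0)=0$ and $\kappa(\infty)=m$. We put
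\begin{equation}
\theta(x)=\frac\pi2\Delta\big(\kappa(x)^2\big),\quad \kappa_*=\kappa(v),\quad t_*=\kappa_*^2,\quad
\Delta_*=\Delta(t_*),\quad \theta_*=\frac\pi2\Delta_* .
\end{equation}
The second minimum in (\ref{eq:Psi}) is attained at $\kappa_*$. Therefore $2t_*\Delta'(t_*)\leq\Delta_*$, with equality if $t_*<t_0$. Convexity gives $\Delta_*-t_*\Delta'(t_*)\leq\varepsilon$, and so
\begin{equation}\label{eq:range}
\pi\varepsilon/2<\theta_*\leq\pi\varepsilon .
\end{equation}
A linear trajectory with $\varepsilon/\alpha'\leq t_0$ has $\theta_*=\pi\varepsilon$ and the familiar $v=2\sqrt{\varepsilon\alpha'}$.

We allow any scheme $F$ with the following properties, which all the functions (\ref{eq:schemes}) have when $\lambda\geq1/2$.
\begin{itemize}
\item $F$ is analytic in a neighbourhood of the half-plane ${\rm Re}\,z\geq0$ and is bounded in this half-plane.
\item $0\leq F\leq2$ on the positive axis, and $F(z)=z+O(z^2)$ at the origin.
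\item $F\to1/\lambda$ as $z\to\infty$, uniformly in each sector $|\arg z|\leq\theta<\pi/2$.
\end{itemize}
Call a point $z$ \emph{allowed} if $|1-F(z)|\leq1$. Let $\theta_F$ be the largest $\theta\leq\pi/2$ for which the whole sector $|\arg z|\leq\theta$ is allowed. Our main result is the following.

\medskip\noindent
{\bf Criterion.} {\it If $\alpha(t_0)<2$ and $\theta_*<\theta_F$, then at all sufficiently large $s$ the inequality (\ref{eq:unit}) holds for every $b$. If $\alpha(t_0)>2$ or $\theta_*>\theta_F$, then at every sufficiently large $s$ it is violated at some $b$.}
\medskip

The first condition has the form of the Jin--Martin bound \cite{JM}, but here it restricts the input pole. We begin with the input of \cite{M}, where the mechanism is explicit. The criterion is proved in items 2--4 and applied in items 5 and 6. Item 7 treats finite energies.

\medskip\noindent
{\bf 1. The Gaussian input.} The case $\mu=\nu=0$ has no singularity and lies outside our class. The transform (\ref{eq:Z}) of $e^{Ut}$ is
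\[
P_U(b)=\frac{e^{-b^2/4U}}{4\pi U},\qquad {\rm Re}\,U>0 .
\]
Thus $z=g_0e^{\varepsilon(\xi-i\pi/2)}P_{r-i\eta}(b)$, with $r=\beta+\alpha'\xi$ and $\eta=\pi\alpha'/2$. Writing $z=|z|e^{-i\phi}$ we find
\begin{equation}\label{eq:spiral}
\phi=\phi_0+\frac{\eta b^2}{4(r^2+\eta^2)},\qquad |z|=|z(s,0)|\,e^{-(r/\eta)(\phi-\phi_0)},
\end{equation}
where $\phi_0=\pi\varepsilon/2-\arctan(\eta/r)$. This is a logarithmic spiral around the origin. In every scheme
\begin{equation}\label{eq:small}
G_{inel}=\tfrac12|z|\cos\phi+O(|z|^2),\qquad z\to0 .
\end{equation}
So unitarity fails on infinitely many rings in $b$, at every energy and for every $\lambda$. At large $s$ the spiral first enters the left half-plane at $|z|$ of order $s^{2\varepsilon-1}/\xi$. For $\varepsilon<1/2$ this violation therefore fades with energy, but never disappears. At fixed $|z|$, Eq.~(\ref{eq:spiral}) gives $\phi\to\pi\varepsilon$ as $s\to\infty$.

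\medskip\noindent
{\bf 2. The size of the input.} We return to the class (\ref{eq:class}). The tools of this item, exponential tilting \cite{DZ} and a convolution bound of Kesten's type \cite{FKZ}, are standard in probability theory. Put $\hat\nu(t)=\int du\,\nu(u)e^{ut}$. Expanding $e^{L\hat\nu}$ we get, for ${\rm Re}\,L>0$, the absolutely convergent series
\begin{equation}\label{eq:series}
Z(L,b)=e^{(\varepsilon-\hat\nu(0))L}\sum_{n=0}^\infty\frac{L^n}{n!}\int M_n(du)\,P_{\beta+\alpha'L+u}(b).
\end{equation}
Here $M_n=(g_0\delta_0+\mu)*\nu^{*n}$, the star denotes convolution in $u$, and $\delta_0$ is the unit mass at $u=0$. At real $L=\xi$ all terms are nonnegative and decrease with $b$. Divided by $Z(\xi,b)$, they form a probability distribution of $n$ and of
\[
U=\beta+\alpha'\xi+u\geq\alpha'\xi .
\]
We denote its average by $\langle\cdot\rangle$.

Consider any sequence with $\xi\to\infty$ and $b/\xi\to x\in[0,\infty]$. We claim that
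\begin{align}
\ln Z(\xi,b)&=\xi\Psi(x)+o(\xi), && x<\infty,\label{eq:E1}\\
\ln Z(\xi,b)&=\xi\Delta(t_0)-mb+(p-\tfrac12)\ln b+o(\xi), && x=\infty,\label{eq:E2}\\
\ln\langle y^n\rangle&\leq\xi(y-1)\,\hat\nu\big(\kappa(x)^2\big)+o(\xi), && y>0\ \mbox{fixed}.\label{eq:E3}
\end{align}
All three follow from the identity
\begin{equation}\label{eq:tilt}
P_U(b)=\frac1{4\pi U}\exp\left[\kappa^2U-\kappa b-\frac{(b-2\kappa U)^2}{4U}\right].
\end{equation}

\emph{Upper bounds.} For $0\leq\kappa<m$ we drop the last term in the exponent and sum the series:
\begin{equation}\label{eq:upper}
Z(\xi,b)\langle y^n\rangle\leq\frac{g(\kappa^2)}{4\pi\alpha'\xi}
\exp\left\{\xi\left[\Delta(\kappa^2)+(y-1)\hat\nu(\kappa^2)\right]-\kappa b\right\}.
\end{equation}
For finite $x$ we take $\kappa=\kappa(x)$. If $\kappa(x)=m$, we let $\kappa\uparrow m$ after the limit $\xi\to\infty$.

For $x=\infty$ we use (\ref{eq:tilt}) with $\kappa=m$. Apart from the atom $g_0\delta_0$ at $n=0$, the measures $\tilde M_n=e^{t_0u}M_n=(g_0\delta_0+\tilde\mu)*\tilde\nu^{*n}$ have densities. For some fixed $N$ they obey
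\begin{equation}\label{eq:kesten}
\tilde M_n(u)\leq C(n+1)^N\hat\nu(t_0)^n(1+u)^p .
\end{equation}
Indeed, one of the $n+1$ summands that make up $u$ lies in $[u/(n+1),u]$. We bound its density by the supremum on this interval and integrate over the other summands. If it is the summand with density $\tilde\mu$, we get (\ref{eq:kesten}) at once. If it is one of the other $n$, we get a power of $n+1$ times $\hat\nu(t_0)^{n-1}$ times
\[
C(1+u)^{\min(p,-1-d)}\Big(g_0+\int_0^u\tilde\mu\Big)\leq C(1+u)^p .
\]
The last step holds because the integral is bounded for $p<-1$ and is at most $C(1+u)^{p+1}\ln(2+u)$ for $p\geq-1$.

By (\ref{eq:kesten}) the sum over $n$ contributes at most $C\xi^Ne^{y\xi\hat\nu(t_0)}$. The remaining integral satisfies
\[
\int_0^\infty\frac{du}{U}(1+u)^p\,e^{-(b-2mU)^2/4U}\leq Cb^{p-1/2}.
\]
To see this, note that for $b/4m\leq U\leq b/m$ both $u$ and $U$ are of order $b$, and the exponential is bounded by a Gaussian of width $C\sqrt b$. Outside this interval, and at the atom, the exponent is below $-c(b+U)$. Thus $\ln(Z\langle y^n\rangle)$ is at most the right-hand side of (\ref{eq:E2}) plus $\xi(y-1)\hat\nu(t_0)$.

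\emph{Lower bounds.} These are needed only for $y=1$. Let first $\kappa=\kappa(x)<m$, so that $x=2\kappa\Delta'(\kappa^2)$. By (\ref{eq:tilt}),
\[
Z(\xi,b)=g(\kappa^2)\,e^{\xi\Delta(\kappa^2)-\kappa b}\;{\rm E}\left[\frac{e^{-(b-2\kappa U)^2/4U}}{4\pi U}\right].
\]
In this expectation $U$ is the sum of a random variable independent of $\xi$, of $\alpha'\xi$, and of a compound Poisson variable with intensity $\xi e^{\kappa^2u}\nu(u)du$. By the law of large numbers $U/\xi\to\Delta'(\kappa^2)>0$ in probability. Hence the expectation is $e^{o(\xi)}$.

Now let $\kappa(x)=m$. Then either $x=\infty$ or $x\geq2m\Delta'(t_0)$. In the second case we may assume strict inequality, because $Z$ decreases with $b$ and $\Psi$ is continuous. With $\exp_*$ the convolution exponential, write
\[
\sum_n\frac{\xi^n}{n!}\tilde M_n=\left[(g_0\delta_0+\tilde\mu)*\exp_*\tilde\nu\right]*\exp_*\big((\xi-1)\tilde\nu\big).
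\]
The first factor has a density of at least $cu^p$ at large $u$. In the second factor we keep only the part of $\tilde\nu$ with $u\leq K$. Its mass is then $\exp[(\xi-1)\int_0^K\tilde\nu]$. For any $\delta>0$ and large $\xi$, at least half of this mass lies below $\xi(\int_0^Ku\tilde\nu\,du+\delta)$.

Recall that $\Delta'(t_0)=\alpha'+\int u\tilde\nu\,du$. For small $\delta$, the window $|U-b/2m|\leq\sqrt b$ therefore corresponds to an argument of the first factor between $cb$ and $Cb$. In this window the last term in (\ref{eq:tilt}) is bounded. We obtain
\[
Z(\xi,b)\geq c_K\,b^{p-1/2}\exp\Big\{\xi\Delta(t_0)-mb-\xi\int_K^\infty\tilde\nu\Big\}.
\]
Since $K$ is arbitrary, the lower bounds match the upper ones. This proves (\ref{eq:E1}) and (\ref{eq:E2}). Dividing the upper bounds by $Z$ gives (\ref{eq:E3}).

\medskip\noindent
{\bf 3. The phase of the input.} We now prove that
\begin{equation}\label{eq:phase}
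\sup_{b\geq0}\left|\frac{z(s,b)}{Z(\xi,b)}-e^{-i\theta(b/\xi)}\right|\to0,\qquad s\to\infty .
\end{equation}
The function $\theta$ is continuous on $[0,\infty]$, so it is enough to consider the sequences of item 2. Put $\kappa=\kappa(x)$. From (\ref{eq:series}),
\begin{equation}\label{eq:ratio}
\frac{z(s,b)}{Z(\xi,b)}=e^{-i\pi(\varepsilon-\hat\nu(0))/2}\langle Q_1Q_2\rangle ,
\end{equation}
where
\[
Q_1=\Big(1-\frac{i\pi}{2\xi}\Big)^n,\qquad
Q_2=\frac{U}{U-i\eta}\exp\left[-\frac{i\eta b^2}{4U(U-i\eta)}\right].
\]

Markov's inequality and (\ref{eq:E3}), with $y$ slightly above and slightly below 1, show that $n/\xi\to\hat\nu(\kappa^2)$ in probability.

Next, $b/2U\to\kappa$ in probability. For $x=0$ this follows from $U\geq\alpha'\xi$. For $x>0$ and fixed $\zeta>0$ we use (\ref{eq:E1}) with $\Psi(\zeta x)\leq\Psi(x)-\kappa(\zeta-1)x$, or else (\ref{eq:E2}). They give
\begin{equation}\label{eq:scale}
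\left\langle e^{-(\zeta^2-1)b^2/4U}\right\rangle=\frac{Z(\xi,\zeta b)}{Z(\xi,b)}\leq e^{-\kappa(\zeta-1)b+o(b)} .
\end{equation}
Markov's inequality with $\zeta$ on either side of 1 gives the claim.

Consequently $Q_1\to e^{-i\pi\hat\nu(\kappa^2)/2}$ and $Q_2\to e^{-i\pi\alpha'\kappa^2/2}$ in probability. With the prefactor in (\ref{eq:ratio}) their product is $e^{-i\theta(x)}$. To pass to the limit under the average, it suffices to bound $\langle|Q_1|^4\rangle$ and $\langle|Q_2|^4\rangle$.

By Jensen's inequality $\langle|Q_1|^4\rangle\leq\langle e^n\rangle^{\pi^2/2\xi^2}$, which is bounded by (\ref{eq:E3}). For the second factor, $|Q_2|^4\leq\exp(\eta^2b^2/U^3)$. This is bounded in the region $U\geq b/(32m)$. The opposite region is eventually empty if $x=0$. If $x>0$, then in that region, at large $\xi$,
\[
\frac{\eta^2b^2}{U^3}\leq\frac{b^2}{16U}\leq\frac{b^2}{8U}-2mb .
\]
By (\ref{eq:scale}) with $\zeta^2=1/2$ its contribution tends to zero. This proves (\ref{eq:phase}).

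Define the radius $b_0(s)$ of the disk by $Z(\xi,b_0)=1$. Then $b_0/\xi\to v$ by (\ref{eq:E1}). For fixed $w$ we have $Z(\xi,b_0+w)=\langle\exp[-(2b_0w+w^2)/4U]\rangle$, where the average is taken at $b=b_0$. The quantity averaged is bounded and tends to $e^{-\kappa_*w}$ in probability. Hence
\begin{equation}\label{eq:edge}
z(s,b_0+w)\to e^{-i\theta_*-\kappa_*w}.
\end{equation}
The edge thus keeps a fixed shape, as in the models of \cite{BDHH,TT2}, and across it the input runs along the whole ray $\arg z=-\theta_*$.

\medskip\noindent
{\bf 4. Proof of the criterion.} Let $\alpha(t_0)<2$ and $\theta_*<\theta_F$. Suppose that $G_{inel}<0$ along a sequence of points with $s\to\infty$. Passing to a subsequence, we may assume $b/\xi\to x$. If $x\leq v$, then $0<\theta(x)\leq\theta_*<\theta_F$, and by (\ref{eq:phase}) the point $z$ eventually lies in the allowed sector. If $x>v$, then $z\to0$ by (\ref{eq:E1}) or (\ref{eq:E2}). Its phase tends to $-\theta(x)$, and $\theta(x)\leq\pi\Delta(t_0)/2<\pi/2$. So $G_{inel}>0$ by (\ref{eq:small}). Both cases contradict the supposition.

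Let $\alpha(t_0)>2$. As $x$ goes from $v$ to $\infty$, the angle $\theta(x)$ goes continuously from $\theta_*<\pi$ to $\pi\Delta(t_0)/2>\pi/2$. So $\pi/2<\theta(x)<\pi$ for some finite $x>v$. At $b=x\xi$, Eq.~(\ref{eq:small}) gives $G_{inel}<0$ for all large $s$.

Finally let $\alpha(t_0)\leq2$ and $\theta_*>\theta_F$, so that $\theta_*\leq\pi/2$. If the ray $\arg z=-\theta_*$ were allowed, its mirror image would be allowed too. The Phragm\'en--Lindel\"of principle, applied to the bounded function $1-F$, would make the sector between them allowed, contrary to $\theta_*>\theta_F$. So the ray contains a point with $|1-F|>1$. By (\ref{eq:edge}), $G_{inel}(s,b_0+w)$ has a negative limit for some $w$. The criterion is proved.

The proof is unchanged if we add to $z$ a term that is $o(|z|)$ uniformly in $b$. By (\ref{eq:tilt}), a Gaussian reggeon of either signature is bounded by $C\exp[\xi\Delta_j(\kappa^2)-\kappa b]$ for $0\leq\kappa\leq2m$. By (\ref{eq:E1}) and (\ref{eq:E2}) it is such a term if its trajectory lies strictly below $\alpha(t)$ on $[0,t_0]$.

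\medskip\noindent
{\bf 5. The three schemes.} For $F\neq0$, a point is allowed exactly when ${\rm Re}(1/F)\geq1/2$. In this item we assume $\alpha(t_0)<2$.
\begin{itemize}
\item
In the QU model ${\rm Re}(1/F_U)=\lambda+{\rm Re}(1/z)$, so $\theta_F=\pi/2$ for all $\lambda\geq1/2$. No further condition is needed. In particular, a linear trajectory with a dipole form factor and $\varepsilon+\alpha't_0<1$ is unitary at all $b$ at high energy. Linearity alone does not cause a violation.

\item
In the QE model put $\lambda z=X+iY$ with $X>0$. The point is allowed when
\begin{equation}\label{eq:QEcond}
\lambda\Big(1+{\rm Re}\coth\frac{\lambda z}{2}\Big)=\lambda\Big(1+\frac{\sinh X}{\cosh X-\cos Y}\Big)\geq1 .
\end{equation}
Thus a ray of angle $0<\theta<\pi/2$ is allowed exactly when $\lambda\geq\Lambda(\theta)$, where
\begin{equation}\label{eq:Lambda}
\frac1{\Lambda(\theta)}=1+\min_{0<Y\leq\pi}\frac{\sinh(Y\cot\theta)}{\cosh(Y\cot\theta)-\cos Y}.
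\end{equation}
Larger $Y$ are not needed, since the fraction in (\ref{eq:QEcond}) is at least $\tanh(X/2)$, with equality at $Y=\pi$.

The function $\Lambda$ is continuous and increases strictly from $1/2$ to 1. Indeed, the minimum in (\ref{eq:Lambda}) is at most $\tanh(\frac\pi2\cot\theta)<1$, and this bound tends to zero as $\theta\to\pi/2$. Where the fraction is below 1 we have $\cos Y<e^{-X}$. There its $X$-derivative, which has the sign of $1-\cosh X\cos Y$, is positive. So the minimum decreases strictly as $\theta$ grows. As $\theta\to0$, the inequality $\cos Y<e^{-X}$ forces $X\to\infty$, and the minimum tends to 1.

It follows that {\it the QE model is unitary at high energy if $\lambda>\Lambda(\theta_*)$, and is not if $\lambda<\Lambda(\theta_*)$}. The value $\lambda=1/2$ is excluded for every input of the class. By (\ref{eq:range}), when $\varepsilon<1/2$ the choice $\lambda>\Lambda(\pi\varepsilon)$ works for every trajectory.

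\item
Inside the disk ${\rm Im}H\to1/(2\lambda)$, and outside it $H\to0$. On the ray (\ref{eq:edge}) the QE model has $2\lambda\,{\rm Im}H=1-e^{-X}\cos(X\tan\theta_*)$, which is largest at $X\tan\theta_*=\pi/2+\theta_*$. Therefore
\begin{equation}\label{eq:bump}
\max_b{\rm Im}H\to\frac{1+B(\theta_*)}{2\lambda},\qquad B(\theta)=\sin\theta\;e^{-(\pi/2+\theta)\cot\theta}.
\end{equation}
By (\ref{eq:spiral}) the same holds for the Gaussian input with $\varepsilon<1/2$, with $\theta_*=\pi\varepsilon$. This is the bump of constant height seen in \cite{M}, and $\Lambda(\pi\varepsilon)$ is the smallest $\lambda$ that makes its limiting edge profile unitary. Some rounded values of (\ref{eq:Lambda}) and (\ref{eq:bump}) are
\[
\begin{array}{c|cccc}
\varepsilon&0.1&0.2&0.3&0.4\\ \hline
\Lambda(\pi\varepsilon)&0.5005&0.515&0.572&0.705\\
B(\pi\varepsilon)&0.0009&0.028&0.130&0.380
\end{array}
\]

\item
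For $F_\gamma$ put $\omega=1+\lambda z/\gamma$. On a ray of angle $\theta$, the angle $\chi=|\arg\omega|$ runs over $(0,\theta)$. So ${\rm Re}F_\gamma$ exceeds $1/\lambda$ somewhere on the ray exactly when $\gamma\theta>\pi/2$. The bump therefore survives at $s\to\infty$ exactly when $\gamma\Delta_*>1$. For $\theta_*=\pi\varepsilon$ and $\varepsilon=0.3$ this means $\gamma>5/3$, to be compared with the estimate $\gamma\gtrsim2$ of \cite{M}.

At $\lambda=1/2$ a point is allowed when ${\rm Re}\,\omega^\gamma\geq1$. This fails somewhere on the ray if $\gamma\theta>\pi/2$. It holds on the whole ray if $\gamma\theta\leq\pi/2$, because the derivative of ${\rm Re}\,\omega^\gamma$ along the ray has the sign of $\cos(\theta+(\gamma-1)\chi)\geq0$. Thus $\theta_F=\pi/(2\gamma)$ at $\lambda=1/2$.
\end{itemize}

\noindent
{\bf 6. The total cross section.} Let $\alpha(t_0)<2$ and fix a small $\delta>0$. By (\ref{eq:phase}), at large $s$ all values of $z$ lie in a sector narrower than the right half-plane. Hence $F$ is bounded, and $F\to1/\lambda$ uniformly for $b<(v-\delta)\xi$. The region $b>(v+\delta)\xi$ gives a vanishing contribution to $\sigma_t$. This follows from $|F|\leq C|z|$ and (\ref{eq:upper}), with a $\kappa<m$ such that $\Delta(\kappa^2)/\kappa<v+\delta$. Thus $\sigma_t/\xi^2\to2\pi v^2/\lambda$.

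If $t_*<t_0$, the tangent to $\Delta$ at $t_*$ has slope $\Delta_*/2t_*$, and convexity gives $\Delta(t_0)\geq\Delta_*(1+t_0/t_*)/2$. This inequality is trivial if $t_*=t_0$. Since $v^2=\Delta_*^2/t_*$, it reads
\[
t_0v^2\leq\Delta_*\big(2\Delta(t_0)-\Delta_*\big).
\]
If the model is unitary at high energy, the criterion gives $\Delta_*\leq\Delta_F$, where $\Delta_F=2\theta_F/\pi\leq1$. We arrive at
\begin{equation}\label{eq:FM}
\lim_{s\to\infty}\frac{\sigma_t}{\ln^2(s/s_0)}\leq\frac{4\pi}{t_0}\cdot\frac{\Delta_F(2-\Delta_F)}{2\lambda}.
\end{equation}
The bound is optimal in every scheme with $\theta_F>0$. To see this, take a linear trajectory with a dipole form factor, and let $2\varepsilon\uparrow\Delta_F$ and $\varepsilon+\alpha't_0\uparrow1$. These models satisfy the criterion, and $t_0v^2=4\varepsilon\alpha't_0\to\Delta_F(2-\Delta_F)$.

At $t_0=4m_\pi^2$ the first factor in (\ref{eq:FM}) is the \L ukaszuk--Martin constant $\pi/m_\pi^2$ \cite{LM}. The second factor equals 1 for the pure $U$-matrix.

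For the QE model the second factor is less than $4/5$ at every $\lambda$. For $\lambda\geq1$ it is at most $1/2$. For $1/2<\lambda<1$ we have $2\lambda\geq1+B(\theta_F)$, since ${\rm Im}H\leq1$ on an allowed ray. The function $B$ increases, as $(\ln B)'=(\pi/2+\theta)/\sin^2\theta$. At $\Delta_F=0.55,\ 0.6,\ 0.68,\ 0.8$ it exceeds $0.09,\ 0.13,\ 0.205,\ 0.37$ respectively. On the five intervals into which these points divide $[0,1]$, the factor is therefore at most
\[
0.7975,\qquad \frac{0.84}{1.09},\qquad \frac{0.8976}{1.13},\qquad \frac{0.96}{1.205},\qquad \frac1{1.37},
\]
and each of these is below $0.8$. At $\Delta_F=0.6$ the factor is about $0.73$.

\medskip\noindent
{\bf 7. Unitarity at all energies.} Take the square-root trajectory mentioned in \cite{M} and a matching residue,
\begin{equation}\label{eq:sqrt}
\Delta(t)=\Delta_0-k\sqrt{m^2-t},\qquad g(t)\propto\frac{e^{-l\sqrt{m^2-t}}}{\sqrt{m^2-t}},
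\end{equation}
where $\Delta_0=\varepsilon+km=\alpha(t_0)-1$. We assume $0<\varepsilon<1$, $k>0$ and $l\geq k/(2\varepsilon)$. This input lies outside the class (\ref{eq:class}), and we treat it directly. Sommerfeld's integral gives
\begin{equation}\label{eq:Zsqrt}
Z(L,b)=Z_0\,l\,e^{ml}\,\frac{e^{\Delta_0L-m\rho}}{\rho},\qquad \rho=\sqrt{b^2+(l+kL)^2},
\end{equation}
where $Z_0=Z(0,0)>0$ is the coupling. The minimization in (\ref{eq:Psi}) gives
\[
\Delta_*=\Delta_0-k^2m^2/\Delta_0=\varepsilon(1+km/\Delta_0),
\]
so (\ref{eq:range}) still holds. We prove the following, with the borderline cases included.

\medskip\noindent
{\it The QU model with the input (\ref{eq:sqrt}) is unitary for all $s\geq s_0$ and all $b$ if and only if $\alpha(t_0)\leq2$ and $\lambda\geq1/2$. For the QE model the conditions $\alpha(t_0)\leq2$ and $\lambda\geq\Lambda(\theta_*)$ are necessary. They are also sufficient provided that}
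\begin{equation}\label{eq:coupling}
Z_0\leq4(1-\Delta_*)\frac{\Delta_0}{km}\,e^{\varepsilon l/k}.
\end{equation}
For example, at $\varepsilon=0.1$, $m=0.28$ GeV, $k=0.14$ GeV$^{-1}$ and $l=2.8$ GeV$^{-1}$, this allows any $Z_0\leq90$.

At $L=\xi-i\pi/2$ write $\rho=\rho_1-i\rho_2$. Then $\rho_1\rho_2=\pi k(l+k\xi)/2$, and $\rho_1$ increases with $b$ from $l+k\xi$ to infinity. The phase $\phi=-\arg z$ is
\begin{equation}\label{eq:phisqrt}
\phi=\frac\pi2(\Delta_0-\tau)-\arctan\frac{\rho_2}{\rho_1},\qquad \tau=\frac{km(l+k\xi)}{\rho_1}.
\end{equation}
It increases with $b$, and for all $\xi\geq0$
\[
-\frac{\pi\varepsilon}2\leq\frac{\pi\varepsilon}2-\frac{\pi k}{2l}\leq\phi<\frac{\pi\Delta_0}2 .
\]

\emph{Sufficiency.} If $\Delta_0\leq1$, then ${\rm Re}\,z>0$, which settles the QU model. In the QE model with $\lambda\geq\Lambda(\theta_*)$, all points with $|\phi|\leq\theta_*$ are allowed, and $\phi<-\theta_*$ does not occur. If $\phi>\theta_*$, then (\ref{eq:phisqrt}) gives $\tau<k^2m^2/\Delta_0$, that is, $m\rho_1>\Delta_0(\xi+l/k)$. From (\ref{eq:Zsqrt}) and (\ref{eq:phisqrt}),
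\[
|z|\leq Z_0e^{-\varepsilon l/k}\frac{\tau}{km},\qquad
\cos\phi\geq\sin\frac\pi2(1-\Delta_0+\tau)\geq1-\Delta_0+\tau .
\]
The ratio $(1-\Delta_0+\tau)/\tau$ is nonincreasing in $\tau$. Using its value at $\tau=k^2m^2/\Delta_0$ and (\ref{eq:coupling}), we get
\[
{\rm Re}\frac2z\geq\frac{2(1-\Delta_*)\Delta_0\,e^{\varepsilon l/k}}{kmZ_0}\geq\frac12\geq1-\lambda .
\]
Every term of the partial-fraction expansion of $\coth(\lambda z/2)$ has positive real part. So ${\rm Re}\coth(\lambda z/2)\geq{\rm Re}\,(2/\lambda z)$, and (\ref{eq:QEcond}) holds.

\emph{Necessity.} Put $\rho_1=\zeta\xi$ with $\zeta>\Delta_0/m$, and let $\xi\to\infty$. Then $z\to0$ and $\phi\to\frac\pi2(\Delta_0-k^2m/\zeta)$. These limits fill the interval $(\theta_*,\pi\Delta_0/2)$. If $\Delta_0>1$, one of them lies in $(\pi/2,\pi)$, and unitarity fails by (\ref{eq:small}). If $\Delta_0\leq1$, fix any positive value of $|z|$. It is reached at $m\rho_1=\Delta_0\xi+O(\ln\xi)$, where $\phi\to\theta_*$. So the whole ray must be allowed. This requires $\lambda\geq\Lambda(\theta_*)$ in the QE model and $\lambda\geq1/2$ in the QU model.

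\section{Conclusion}
The main results are as follows.
\begin{itemize}
\item
For the inputs (\ref{eq:class}), unitarity at high energy and all $b$ is decided by two values of the trajectory. The value $\alpha(t_0)$ controls the tail, and $\alpha(t_*)$ controls the edge. The residue enters only through the position $t_0$ of the nearest singularity.
\item
If $\alpha(t_0)<2$, the QU model can have any central value $1/2<{\rm Im}H\leq1$ at $s\to\infty$. The QE model can have any value between $1/2$ and $1/(2\Lambda(\theta_*))<1$, and no larger one.
\item
Each scheme has its own optimal Froissart-type bound (\ref{eq:FM}). For the quasi-eikonal it is below $4/5$ of the \L ukaszuk--Martin bound.
\item
No choice of $\lambda$ makes the Gaussian input unitary at all $b$. The input (\ref{eq:sqrt}), under the conditions of item 7, removes both the oscillations of ${\rm Im}h$ and the violations at finite energy reported in \cite{M}.
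\end{itemize}
The equalities $\alpha(t_0)=2$ and $\theta_*=\theta_F$ are decided here only for the input (\ref{eq:sqrt}). All statements concern the impact-parameter inequality (\ref{eq:unit}). Multiparticle and $t$-channel unitarity of the output amplitude are not addressed.

\end{document}
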